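\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\Tam}{\mathcal{T}}
\newcommand{\BT}{\mathcal{B}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\hgt}{ht}

\title[Counting in rational Tamari lattices]{Counting smaller elements and intervals in the rational Tamari lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tamari intervals, rational Tamari lattice, compatible gradings}

\begin{document}

\begin{abstract}
We count the intervals of the $(a,b)$-Tamari lattice for all coprime $a$ and $b$. We first encode the intervals of any $\nu$-Tamari lattice by compatible gradings of the word $\nu$. This extends the polynomials of Ch\^atel and Pons, which count the elements below a given one, to every $\nu$ and to the full contact partition of the lower path.

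We then sum these polynomials in the rational case. The result is an explicit sum over bicoloured trees, refined by a partition of $a$ and a partition of $b$. For each rational slope, we deduce a positive quadratic system for the generating function of intervals, and an asymptotic law with exponent $-5/2$.
\end{abstract}

\maketitle

\section{Introduction}

The Tamari lattice is an order on Dyck paths. Bergeron and Pr\'eville-Ratelle \cite{BPR} extended it to paths above a line of slope $1/m$, and conjectured that the resulting $m$-Tamari lattice of size $n$ has
\begin{equation}\label{eq:mtam}
\frac{m+1}{n(mn+1)}\binom{(m+1)^2n+m}{n-1}
\end{equation}
intervals. This is due to Chapoton \cite{Cha} for $m=1$, and to Bousquet-M\'elou, Fusy and Pr\'eville-Ratelle \cite{BFP} in general. Ch\^atel and Pons \cite{CP} refined the underlying functional equation. They attached to each element of these lattices a polynomial that counts the elements below it.

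Pr\'eville-Ratelle and Viennot \cite{PV} later defined a lattice $\Tam_\nu$ on the paths above an arbitrary path $\nu$ with north and east steps $N$ and $E$. Let $\nu(a,b)$ be the lowest path from $(0,0)$ to $(b,a)$ that stays weakly above the diagonal, and let $I(a,b)$ be the number of intervals of $\Tam_{\nu(a,b)}$. For coprime $a$ and $b$, this is the \emph{rational Tamari lattice}. The number \eqref{eq:mtam} is $I(n,mn+1)$. Other values are tabulated in \cite{Ber}, and Fang and Pr\'eville-Ratelle \cite{FP} count the intervals summed over all $\nu$ with given endpoints. To our knowledge, no formula was known for a general rational slope.

In this paper we give such a formula. We use indeterminates $u_k$ and $v_k$ for $k\ge1$, with $u_0=v_0=1$, and we write $u_\lambda=\prod_i u_{\lambda_i}$ for a partition $\lambda$. The first step concerns every path $\nu$.

\begin{Definition}\label{def:poly}
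Let $\nu=E^{\nu_0}NE^{\nu_1}\cdots NE^{\nu_a}$ and $\beta=E^{\beta_0}NE^{\beta_1}\cdots NE^{\beta_a}\in\Tam_\nu$. Let $X_i$ consist of $\nu_i$ copies of the string ``$\Delta($'' followed by $\beta_i$ copies of ``$)$''. The \emph{$\nu$-Tamari polynomial} $\BT_\beta(x)$ is the value of the well-parenthesized expression $X_0\,x\,X_1\,x\cdots x\,X_a$. Here juxtaposition is the product, an empty product is $1$, and $\Delta$ is the linear operator
\[
\Delta(x^k):=\sum_{j=0}^k u_j\,x^{k-j}.
\]
\end{Definition}

The north steps of a path $\alpha\in\Tam_\nu$ are divided into \emph{contact classes} (Definition~\ref{def:stat}). The \emph{contacts} of $\alpha$, which are the north steps it shares with $\nu$, form one class, and the other classes are called \emph{inner}.

\begin{Theorem}\label{thm:smaller}
For every $\nu$ and every $\beta\in\Tam_\nu$,
\[
\BT_\beta(x)=\sum_{\alpha\le\beta}x^{\#\{\text{contacts of }\alpha\}}\prod_{C\text{ inner class of }\alpha}u_{|C|}.
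\]
\end{Theorem}

The counting theorems of \cite{CP} are the case where $\nu=(NE^m)^n$ and all $u_k$ equal $1$. Another recursion for the number of elements below $\beta$ appears in \cite{Stable}. Our main result evaluates the sum of these polynomials over $\beta$. Let $c(\alpha)$ be the partition formed by the sizes of all the contact classes of $\alpha$. Let $f(\beta)$ be the partition formed by the lengths of the \emph{falls} of $\beta$, that is, its maximal runs of east steps. We set
\[
\II(\nu):=\sum_{\alpha\le\beta\text{ in }\Tam_\nu}u_{c(\alpha)}\,v_{f(\beta)},
\]
and we define $U$, $V$, $\xi_k$ and $\eta_k$ by
\[
U(x)=\sum_{k\ge0}u_kx^k=\exp\sum_{k\ge1}\frac{\xi_kx^k}{k},\qquad
V(y)=\sum_{k\ge0}v_ky^k=\exp\sum_{k\ge1}\frac{\eta_ky^k}{k}.
\]

Given $\lambda\vdash a$ and $\mu\vdash b$, take a black vertex of size $\lambda_i$ for each $i$ and a white vertex of size $\mu_j$ for each $j$. We write $|s|$ for the size of a vertex $s$. A spanning tree of the complete bipartite graph on these vertices is \emph{stable} if the following holds for every edge: after deleting the edge, the component of its black end has total black size $i$ and total white size $j$ with $ib>ja$. As usual, $z_\lambda=\prod_k k^{m_k}m_k!$ when $\lambda$ has $m_k$ parts equal to $k$.

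\begin{Theorem}\label{thm:main}
For all coprime positive integers $a$ and $b$,
\[
\II(\nu(a,b))=\sum_{\lambda\vdash a,\ \mu\vdash b}\frac{\xi_\lambda\,\eta_\mu}{z_\lambda\,z_\mu}\ \sum_{T\text{ stable}}\ \prod_{s\in T}|s|^{\deg(s)-1}.
\]
In particular, $I(a,b)$ is obtained by setting all $\xi_k$ and $\eta_k$ equal to $1$.
\end{Theorem}

A product formula like \eqref{eq:mtam} should not be expected, since $I(3,5)=23$ and $I(5,8)=1723$ are prime. However, the algebraicity and the exponent of the $m$-Tamari case persist for every slope.

\begin{Theorem}\label{thm:asym}
Let $p,q$ be coprime positive integers, and let $(a_n,b_n)=(a_0+np,b_0+nq)$, $n\ge0$, be the positive solutions of $bp-aq=1$. The series $\sum_nI(a_n,b_n)t^n$ is algebraic, and is given by the explicit system \eqref{eq:system}. There are constants $\kappa,\gamma>0$ such that
\[
I(a_n,b_n)\sim\kappa\,\gamma^nn^{-5/2}\qquad\text{and}\qquad I(np,nq)\asymp\gamma^nn^{-5/2}.
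\]
\end{Theorem}

Every coprime pair belongs to such a family. When $\gcd(a,b)=d>1$, we do not obtain an exact formula for $I(a,b)$ itself. Theorem~\ref{thm:wall} gives one for the total number of intervals in $d$ lattices, one of which is $\Tam_{\nu(a,b)}$.

Our tools come from cluster algebras. Compatible gradings were introduced by Lee, Li and Zelevinsky \cite{LLZ} and by Rupel \cite{Rup}. Burcroff, Lee and Mou \cite{BLM1} proved that certain ones, called tight, compute the wall-functions of scattering diagrams of rank two. Stable trees compute Euler characteristics of quiver moduli \cite{Wei,RSW}, and Chapoton observed that some of these equal \eqref{eq:mtam}, see \cite{ACMR}. The closest work to ours is \cite{BLM2}, which gives a bijection between $m$-Tamari intervals and some tight gradings of a central wall. Our correspondence is a different one: it places the grading on $\nu$ itself and applies to every $\nu$. Once it is known, Theorem~\ref{thm:main} could be approached through \cite{BLM1} and \cite{RSW}. We give a direct proof, which uses no result on scattering diagrams or quivers.

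Section~\ref{sec:grad} encodes intervals by gradings, and Section~\ref{sec:poly} derives Theorem~\ref{thm:smaller}. Section~\ref{sec:rat} is devoted to rational slopes and contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:asym}.

\section{Gradings of $\nu$-Tamari intervals}\label{sec:grad}

\subsection{The $\nu$-Tamari order on paths}

The elements of $\Tam_\nu$ are the paths with the same endpoints as $\nu$ that stay weakly above it. The \emph{distance} of a point of such a path is the number of east steps from this point to the rightmost point of $\nu$ at the same height. Consider a point preceded by an east step and followed by a north step. The \emph{rotation} at this point exchanges the east step with the subpath going to the next point of equal distance. We write $\alpha\le\beta$ if $\beta$ is obtained from $\alpha$ by a sequence of rotations \cite{PV}.

\begin{Definition}\label{def:stat}
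The \emph{depth} of a north step is the distance of its starting point. Two north steps are in the same \emph{contact class} if they have the same depth and no north step between them has a smaller depth. The contacts are the north steps of depth $0$.
\end{Definition}

For Dyck paths, the sizes of these classes are the nonzero entries of the contact vector of \cite{Pons}. As an example, take $\nu=\nu(2,3)=NENEE$. The lattice has two elements $\nu<\beta=NNEEE$, with $c(\nu)=(2)$, $c(\beta)=(1,1)$, $f(\nu)=(2,1)$ and $f(\beta)=(3)$. Hence
\begin{equation}\label{eq:ex}
\II(\nu(2,3))=u_2v_2v_1+u_2v_3+u_1^2v_3 .
\end{equation}

\subsection{Compatible gradings}

We identify the letters of a word with their positions $1,2,\dots$ In this section and the next, $e$ denotes a letter $E$, $n$ denotes a letter $N$, and $[e,n]$ is the factor from $e$ to $n$.

A \emph{lower grading} of a word gives a weight in $\mathbb N$ to each $E$. We read an $E$ of weight $k$ as $k$ opening brackets and each $N$ as one closing bracket, and we match the brackets in the usual way. An \emph{upper grading} gives a weight in $\mathbb N$ to each $N$. Here each $E$ is one opening bracket and an $N$ of weight $k$ is $k$ closing brackets. For an upper grading, $\rho(e)$ denotes the letter matched with $e$, and $\rho(e)=\infty$ if there is none.

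A grading is \emph{closed} if all the brackets coming from the weights are matched. For a lower grading, this means that the weight of each suffix is at most its number of $N$'s. For an upper grading, it means that the weight of each prefix is at most its number of $E$'s.

\begin{Definition}
A factor is \emph{lower-saturated} if the lower grading matches each of its $N$'s inside it. It is \emph{upper-saturated} if the upper grading matches each of its $E$'s inside it. A lower and an upper grading are \emph{compatible} if no nonempty factor is saturated for both.
\end{Definition}

This is a rewording of the notion of \cite{LLZ,Rup}. It is unchanged if we reverse the word and exchange $E$ with $N$ and lower with upper. A factor is lower-saturated exactly when each of its prefixes has lower weight at least its number of $N$'s. Saturation therefore depends only on the weights inside the factor. Prefixes of a lower-saturated factor are lower-saturated, and suffixes of an upper-saturated factor are upper-saturated.

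\begin{Lemma}\label{lem:basic}
\begin{enumerate}
\item Two gradings are compatible if and only if no factor $[e,\rho(e)]$ with $\rho(e)\ne\infty$ is lower-saturated.
\item If they are compatible, the lower weight of a nonempty upper-saturated factor is smaller than its number of $N$'s.
\end{enumerate}
\end{Lemma}

\begin{proof}
The factors $[e,\rho(e)]$ are upper-saturated. Conversely, a nonempty factor saturated for both gradings starts with a letter $e$ and has $[e,\rho(e)]$ as a prefix. This proves (1).

For (2), call \emph{excess} the lower weight minus the number of $N$'s. Suppose that a nonempty upper-saturated factor has nonnegative excess. Among its proper prefixes, including the empty one, choose one of minimal excess. The complementary suffix is nonempty and saturated for both gradings, a contradiction.
\end{proof}

\subsection{Encoding of intervals}

Let $\alpha\in\Tam_\nu$. We identify its north steps, in order, with the letters $N$ of $\nu$. Let $f_\alpha(n)$ be the number of east steps just before $n$ in $\alpha$. We read $\nu$ from left to right with a stack: each letter $E$ is pushed, and at a letter $n$ we pop $f_\alpha(n)$ letters.

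Let $\rho_\alpha(e)$ be the letter at which $e$ is popped, or $\infty$. Let $\pi_\alpha(n)$ be the top of the stack after reading $n$, or $0$ if the stack is empty. Then
\begin{equation}\label{eq:rhopi}
\rho_\alpha(e)=\min\{n>e:\ \pi_\alpha(n)<e\},\qquad\min\emptyset=\infty .
\end{equation}
The height of the stack after reading $n$ is the depth of $n$. So the nonempty fibres of $\pi_\alpha$ are the contact classes, and $\pi_\alpha^{-1}(0)$ is the set of contacts. We set $c_\alpha(e):=|\pi_\alpha^{-1}(e)|$.

\begin{Lemma}\label{lem:bij}
The maps $\alpha\mapsto f_\alpha$ and $\alpha\mapsto c_\alpha$ are bijections from $\Tam_\nu$ to the closed upper gradings and the closed lower gradings of $\nu$ respectively. The matchings of these gradings are $\rho_\alpha$ and $\pi_\alpha$.
\end{Lemma}

\begin{proof}
The statement on $f_\alpha$ just says that $\alpha$ stays above $\nu$.

Consider maps $\pi$ that send each $n$ to $0$ or to a letter $e<n$. Call $\pi$ \emph{noncrossing} if we never have $\pi(n)<\pi(n')<n<n'$. The matching of a closed lower grading is noncrossing, where unmatched letters are sent to $0$. Conversely, let $\pi$ be noncrossing. Then $\pi(n)$ is the last letter $E$ before $n$ that has a preimage $n'\ge n$, and it is $0$ if there is no such letter. So $\pi$ is the matching of the closed grading $e\mapsto|\pi^{-1}(e)|$.

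It remains to see that $\alpha\mapsto\pi_\alpha$ is a bijection onto the noncrossing maps. The map $\pi_\alpha$ is noncrossing because a popped letter never returns to the stack, and it determines $\alpha$ by \eqref{eq:rhopi}. Given a noncrossing $\pi$, pop at each $n$ all the letters greater than $\pi(n)$. No letter $\pi(n')$ is popped at an earlier $n$, as this would give $\pi(n)<\pi(n')<n<n'$. We thus obtain a path $\alpha$ with $\pi_\alpha=\pi$.
\end{proof}

In the next theorem, the two matchings play the role of the two forests that form an interval-poset in \cite{CP}. The equivalence of (1) and (2) is a form of the classical bracket vector criterion.

\begin{Theorem}\label{thm:encode}
For $\alpha,\beta\in\Tam_\nu$, the following are equivalent:
\begin{enumerate}
\item $\alpha\le\beta$;
\item $\rho_\alpha(e)\le\rho_\beta(e)$ for all $e$;
\item $c_\alpha$ and $f_\beta$ are compatible;
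\item $n<\rho_\beta(e)$ whenever $\pi_\alpha(n)=e$.
\end{enumerate}
In particular, the intervals of $\Tam_\nu$ are in bijection with the compatible pairs of closed gradings of $\nu$.
\end{Theorem}

\begin{proof}
A rotation of $\alpha$ takes place at the start of a step $n$ with $f_\alpha(n)>0$. Let $n'$ be the next north step whose depth is at most that of $n$, or $\infty$. Equivalently, $n'$ is the first letter $N$ after $n$ such that all the $E$'s between $n$ and $n'$ have been popped once $n'$ is read. The distance decreases only along east steps, by one unit at a time. So the rotation moves one east step from the run before $n$ to the run before $n'$, which is the final run if $n'=\infty$. The last letter popped at $n$ is now popped at $n'$, and the other values of $\rho_\alpha$ do not change. Hence (1) implies (2).

Assume (2) and $\alpha\ne\beta$. Let $e$ be the leftmost letter with $\rho_\alpha(e)<\rho_\beta(e)$, and let $n:=\rho_\alpha(e)$. If $\alpha$ popped some $e'<e$ at $n$, then so would $\beta$, which would force $\rho_\beta(e)\le n$. So $e$ is the last letter popped by $\alpha$ at $n$. Every $E$ between $n$ and $\rho_\beta(e)$ is popped no later than $\rho_\beta(e)$ by $\beta$, and hence by $\alpha$. Therefore $n'\le\rho_\beta(e)$, and the rotation at $n$ preserves (2) while increasing $\rho_\alpha$. Iterating gives (1).

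By \eqref{eq:rhopi}, the factor $[e,n]$ is lower-saturated for $c_\alpha$ exactly when $n<\rho_\alpha(e)$. So (2) and (3) are equivalent by Lemma~\ref{lem:basic}(1).

If $\pi_\alpha(n)=e$ then $n<\rho_\alpha(e)$, so (2) implies (4). Finally, assume (4) and let $n=\rho_\beta(e)\neq\infty$. If $e':=\pi_\alpha(n)$ satisfied $e'\ge e$, we would get $n<\rho_\beta(e')\le n$. Thus $\pi_\alpha(n)<e$, and $\rho_\alpha(e)\le n$ by \eqref{eq:rhopi}.
\end{proof}

The words $w$ and $wE$ have the same compatible pairs of closed gradings, since a final $E$ has weight $0$ and is never matched. Also, such a pair on a factor extends by zero to the whole word, by Lemma~\ref{lem:basic}(1). So \emph{the number of intervals does not depend on the final east steps of $\nu$, and it does not increase when $\nu$ is replaced by a factor.}

\section{$\nu$-Tamari polynomials}\label{sec:poly}

As an example of Definition~\ref{def:poly}, take $\nu=\nu(3,5)=NENEENEE$ and $\beta=NNENEEEE$. Since $\Delta(1)=1$, we find
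\[
\BT_\beta(x)=x\,\Delta\bigl(x\,\Delta(x)\bigr)=x^3+2u_1x^2+(u_2+u_1^2)x,
\]
so that five elements are smaller than or equal to $\beta$. For the seven elements of this lattice, the counts are $1,2,2,3,3,5,7$. Their sum is $I(3,5)=23$.

\begin{proof}[Proof of Theorem~\ref{thm:smaller}]
In the expression defining $\BT_\beta$, the symbols $x$ correspond to the letters $N$ of $\nu$, and the opening parentheses to its letters $E$. The parentheses of $e$ enclose exactly the letters $n$ with $e<n<\rho_\beta(e)$. Call a lower grading \emph{admissible} if all the brackets of each $e$ are matched inside the parentheses of $e$. By Lemma~\ref{lem:bij} and Theorem~\ref{thm:encode}(4), the admissible gradings are the $c_\alpha$ with $\alpha\le\beta$.

We claim that the value of any well-parenthesized subexpression is the sum of $x^k\prod_eu_{c(e)}$ over the admissible gradings $c$ of its letters, where $k$ is the number of unmatched $N$'s. This is clear for the empty expression and for $x$. It is preserved by juxtaposition, because no bracket is matched from one part to the other. Now enclose an expression with $k$ unmatched $N$'s in the parentheses of a letter $e$. This letter can take any weight $j\le k$, which leaves $k-j$ unmatched letters. This is the action of $\Delta$, so the claim follows by induction. For the whole expression, the unmatched letters are the contacts of $\alpha$, and the nonzero weights are the sizes of its inner classes.
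\end{proof}

\section{Rational Tamari lattices}\label{sec:rat}

\subsection{Enumeration of intervals}

We fix coprime positive integers $a$ and $b$, and work with power series in $x$ and $y$ over $\mathbb Q[u_k,v_k:k\ge1]$. A nonconstant monomial $x^iy^j$ is \emph{positive} if $ib>ja$, and \emph{negative} otherwise. Each class is closed under products. We write $[F]_+$ and $[F]_-$ for the corresponding parts of a series $F$. We write $F^\circ(t)$ for the part of $F$ supported on the powers of $t:=x^ay^b$. Note that $t$ is negative.

The equations
\begin{equation}\label{eq:PQ}
P=\bigl[\log V(y\ee^{Q})\bigr]_-,\qquad Q=\bigl[\log U(x\ee^{P})\bigr]_+
\end{equation}
determine two series $P$ and $Q$ degree by degree. We denote the complementary parts by
\[
\bar P:=\bigl[\log V(y\ee^{Q})\bigr]_+,\qquad \bar Q:=\bigl[\log U(x\ee^{P})\bigr]_- .
\]

For $1\le k\le n$, let $\nu^{(n,k)}$ be the lowest path from $(0,0)$ to $(nb,na)$ that stays weakly above the diagonal and avoids the points $(sb,sa)$ with $k\le s<n$. Number its north steps from $0$. Step $i$ has abscissa $\lfloor ib/a\rfloor$, except that it has abscissa $sb-1$ when $i=sa$ with $s\ge k$. In particular, $\nu^{(n,n)}=\nu(na,nb)$.

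\begin{Theorem}\label{thm:wall}
We have $aP^\circ=b\,\bar Q^\circ$, and
\[
1+\sum_{n\ge1}t^n\sum_{k=1}^n\II(\nu^{(n,k)})=\exp\bigl(P^\circ(t)/b\bigr).
\]
\end{Theorem}

As an example, take $(a,b)=(2,3)$ and $u_k=v_k=1$. Then $P^\circ=9t+\frac{1617}{2}t^2+\cdots$, and the right-hand side is $1+3t+274t^2+\cdots$. The lattices of $\nu^{(2,1)}$ and $\nu^{(2,2)}=\nu(4,6)$ have $113$ and $161$ intervals.

The proof expands a generating function of periodic gradings in two ways. The two expansions are versions of the divisibility and support conditions satisfied by the greedy elements of \cite{LLZ}. The choice of the period is taken from \cite{BLM1}, where the gradings of Proposition~\ref{prop:diag} below appear as tight gradings.

We fix $n\ge1$ and compute modulo $x^{na+1}$ and $y^{nb+1}$ until the end of this subsection. Choose integers $d_1,d_2$ with
\[
bd_2-ad_1=1,\qquad d_2>2na.
\]
They are coprime, and $d_1>nb$. The \emph{height} of $x^iy^j$ is $\hgt(i,j):=id_1-jd_2$. We have $a\hgt(i,j)=d_2(ib-ja)-i$. For $0\le i\le na$, this gives
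\begin{equation}\label{eq:height}
\begin{cases}
\hgt(i,j)>n&\text{if }ib>ja,\\
\hgt(i,j)=-s&\text{if }(i,j)=(sa,sb),\\
\hgt(i,j)<-n&\text{if }ib<ja.
\end{cases}
\end{equation}
So a nonconstant monomial has the same sign as its height.

Place a letter $E$ at each time in $d_2\mathbb Z$, and a letter $N$ at each time in $d_1\mathbb Z+\frac12$. This defines a bi-infinite word. A period of duration $d_1d_2$ contains $d_1$ letters $E$ and $d_2$ letters $N$. We consider gradings of this word that have this period. An $E$ of weight $k$ is marked by $u_kx^k$, and an $N$ of weight $k$ by $v_ky^k$. Let $\Theta(x,y)$ be the sum, over all compatible pairs of such gradings, of the product of the marks in one period.

Consider an upper grading of weight $j\le nb$ per period. Since $j<d_1$, all its closing brackets are matched. In each period, $j$ letters $E$ are matched, and we call the $d_1-j$ others \emph{free}. An upper-saturated factor contains no free letter, so it is shorter than a period. A \emph{block} is a maximal factor of the form $[e,\rho(e)]$. The blocks are disjoint, and they contain all the matched $E$'s and all the $N$'s of positive weight. The upper weight of a block equals its number of $E$'s. Let $R(x,y)$ be the part of the sum $\Theta$ in which every free letter has lower weight $0$.

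\begin{Proposition}\label{prop:two}
There is a series $S$ such that
\[
\Theta(x,y)=U(x)^{d_1}\,R\Bigl(x,\frac{y}{U(x)}\Bigr)=V(y)^{d_2}\,S\Bigl(\frac{x}{V(y)},y\Bigr),
\]
and all the monomials of $S-1$ are positive. All the monomials of $R-1$ are negative.
\end{Proposition}

\begin{proof}
Compatibility does not depend on the weights of the free letters, because they lie in no upper-saturated factor. Hence $[y^j]\Theta=U(x)^{d_1-j}\,[y^j]R$, which is the first equality.

A monomial of $R$ is the product of the contributions of the blocks in a period. Take a block starting at time $\tau$, with $j$ letters $E$ and $i+1$ letters $N$. By Lemma~\ref{lem:basic}(2), it contributes $x^{i'}y^j$ with $i'\le i$. Its letters $N$ lie between the times $\tau+\frac12$ and $\tau+jd_2-\frac12$, so $id_1\le jd_2-1$. Therefore
\begin{equation}\label{eq:block}
\hgt(i',j)\le-1-(i-i')d_1<0 .
\end{equation}
So $R-1$ is negative.

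Now apply the reflection $\tau\mapsto\frac12-\tau$ and exchange $E$ with $N$. This exchanges $d_1$ with $d_2$ and lower gradings with upper gradings. As $na<d_2$, the same argument gives the second expansion, with monomials of positive height.
\end{proof}

\begin{Proposition}\label{prop:diag}
For $1\le r\le n$, the coefficient of $t^r$ in $R^\circ$ is $\sum_{k=1}^r\II(\nu^{(r,k)})$.
\end{Proposition}

\begin{proof}
We first locate the blocks of a pair contributing to $t^r$. Their heights are negative and add up to $-r$, so they all lie in $[-n,-1]$. Since $d_1>n$, \eqref{eq:block} and \eqref{eq:height} show that each block has $i'=i$ and $(i,j)=(sa,sb)$ for some $s\ge1$.

Let such a block start at time $\tau$, and let $\tau+k-\frac12$ be the time of its first $N$, with $k\geq1$. Its last $N$ is at time
\[
\tau+k-\tfrac12+sad_1=\tau+sbd_2+k-s-\tfrac12 .
\]
This must be less than $\tau+sbd_2$, so $k\le s$. Moreover, $d_2$ divides $\tau$ and $d_1$ divides $\tau+k-1$. These two conditions are equivalent to $\tau\equiv-(k-1)bd_2$ modulo $d_1d_2$. As $(k-1)b<sb$, the block contains the letter $E$ at a time multiple of $d_1d_2$. So there is only one block per period, $s=r$, and the position of the block is determined by $k\in\{1,\dots,r\}$.

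Fix such a $k$ and the corresponding $\tau$. Write $E_l$ for the letter at time $\tau+ld_2$, and $N_i$ for the letter at time $\tau+k-\frac12+id_1$. Then $N_i$ precedes $E_l$ if and only if $\hgt(i,l)\le-k$. For $0\le i\le ra$, \eqref{eq:height} shows that this happens exactly when $ib<la$, or when $(i,l)=(sa,sb)$ with $s\ge k$. Hence the factor from $E_0$ to $N_{ra}$ is $EwN$, where $wE=\nu^{(r,k)}$.

It remains to count the pairs whose only block is this factor and whose lower weight is $ra$. The factor is a block exactly when the upper grading is closed on $w$ and the last $N$ is matched with all the remaining $E$'s. By Lemma~\ref{lem:bij}, the upper grading of $w$ is then $f_\beta$ for a path $\beta$ above $wE$. The weight of the last $N$ is the length of the last fall of $\beta$.

For each suffix $z$ of $w$, the factor $zN$ is upper-saturated. So Lemma~\ref{lem:basic}(2) shows that the lower grading is closed on $w$, and it equals some $c_\alpha$ there. The first $E$ carries the rest of the weight $ra$, which is the number of contacts of $\alpha$. By Theorem~\ref{thm:encode}, $\alpha\le\beta$, and the product of the marks is $u_{c(\alpha)}v_{f(\beta)}t^r$.

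Conversely, an interval $[\alpha,\beta]$ defines gradings of $EwN$ in this way, which we extend by zero to the rest of the period. We check compatibility with Lemma~\ref{lem:basic}(1). A factor $[e,\rho(e)]$ contained in $w$ is not lower-saturated, by Theorem~\ref{thm:encode}. Any other such factor is a suffix $zN$ of the block. Its lower weight is at most the number of $N$'s in $z$, so it is not lower-saturated either.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wall}]
In Proposition~\ref{prop:two}, substitute $x\ee^P$ for $x$ and $y\ee^Q$ for $y$. Since $U(x\ee^P)=\ee^{Q+\bar Q}$ and $V(y\ee^Q)=\ee^{P+\bar P}$, we obtain
\[
\ee^{d_1\bar Q-d_2P}\,R\bigl(x\ee^{P},y\ee^{-\bar Q}\bigr)=\ee^{d_2\bar P-d_1Q}\,S\bigl(x\ee^{-\bar P},y\ee^{Q}\bigr).
\]
The left-hand side is $1$ plus negative terms, and the right-hand side is $1$ plus positive terms. So both are equal to $1$. The map $F\mapsto F^\circ$ is multiplicative on series without positive terms. Applying it to the left-hand side gives
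\begin{equation}\label{eq:key}
R^\circ\bigl(t\,\ee^{aP^\circ-b\bar Q^\circ}\bigr)=\ee^{d_2P^\circ-d_1\bar Q^\circ}\pmod{t^{n+1}}.
\end{equation}

By Proposition~\ref{prop:diag}, the left-hand side of \eqref{eq:key} does not depend on the choice of $(d_1,d_2)$. Replacing this pair by $(d_1+b,d_2+a)$ multiplies the right-hand side by $\ee^{aP^\circ-b\bar Q^\circ}$. Hence $aP^\circ=b\bar Q^\circ$. Since $bd_2-ad_1=1$, \eqref{eq:key} becomes $R^\circ(t)=\exp(P^\circ/b)$. We conclude by Proposition~\ref{prop:diag}, as $n$ is arbitrary.
\end{proof}

The coefficient of $t$ in Theorem~\ref{thm:wall} gives
\begin{equation}\label{eq:coprime}
b\,\II(\nu(a,b))=[x^ay^b]P,\qquad a\,\II(\nu(a,b))=[x^ay^b]\bar Q .
\end{equation}

\subsection{Interpretation in terms of trees}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Expanding \eqref{eq:PQ}, we have
\[
P=\Bigl[\sum_{k\ge1}\sum_{r\ge0}\eta_k\,y^k\,k^{r-1}\frac{Q^r}{r!}\Bigr]_-,\qquad
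Q=\Bigl[\sum_{k\ge1}\sum_{r\ge0}\xi_k\,x^k\,k^{r-1}\frac{P^r}{r!}\Bigr]_+ .
\]
So $P$ is a sum over unordered rooted trees, properly coloured in black and white, with a white root and a positive size on each vertex. A vertex of size $k$ with $r$ children contributes $\xi_kx^kk^{r-1}$ if it is black, and $\eta_ky^kk^{r-1}$ if it is white. Each tree is divided by its number of automorphisms. The monomial of the subtree formed by a vertex and its descendants must be positive if the vertex is black, and negative if it is white.

Suppose that the monomial of the whole tree is $x^ay^b$, which is negative. As $a$ and $b$ are coprime, deleting an edge leaves one component with $ib>ja$ and one with $ib<ja$. So the sign conditions say exactly that the tree is stable, whatever the root.

The powers of the sizes multiply to $\prod_s|s|^{\deg(s)-2}$ times the size of the root. Let $\lambda$ and $\mu$ list the black and white sizes. Labelling the vertices by the indices of the parts replaces the automorphism factor by $1/\prod_km_k(\lambda)!\,m_k(\mu)!$. Summing the size of the root over all white vertices gives $b$. Therefore
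\[
[x^ay^b]P=b\sum_{\lambda,\mu}\frac{\xi_\lambda\eta_\mu}{z_\lambda z_\mu}\sum_{T\text{ stable}}\prod_{s}|s|^{\deg(s)-1},
\]
and the theorem follows from \eqref{eq:coprime}.
\end{proof}

As an example, for $(a,b)=(2,3)$ the formula reads
\[
\frac{\xi_2}{2}\Bigl(\frac{\eta_3}{3}+\eta_2\eta_1+\frac{2\eta_1^3}{3}\Bigr)+\frac{\xi_1^2}{2}\bigl(\eta_3+2\eta_2\eta_1+\eta_1^3\bigr),
\]
which is equal to \eqref{eq:ex}.

The theorem can also be read as a character formula. Label an interval $[\alpha,\beta]$ by distributing $\{1,\dots,a\}$ among the contact classes of $\alpha$ and $\{1,\dots,b\}$ among the falls of $\beta$, according to their sizes. If $u_k$ and $v_k$ are complete symmetric functions, then $\xi_k$ and $\eta_k$ are power sums. So the inner sum in Theorem~\ref{thm:main} is the character of $\mathfrak S_a\times\mathfrak S_b$ on labelled intervals. In particular, labelled intervals are as many as the stable spanning trees of $K_{a,b}$. These trees are the supports of the vertices of the $a\times b$ transportation polytope with row sums $b$ and column sums $a$. For $m$-Tamari intervals labelled on the north steps of the upper path, the character of one symmetric group was computed in \cite{BCP}.

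\subsection{Generating functions and asymptotics}

We now set $u_k=v_k=1$, so that $U(x)=1/(1-x)$ and $V(y)=1/(1-y)$. Fix coprime positive integers $p$ and $q$. The system
\begin{equation}\label{eq:system}
\begin{aligned}
A_k&=B_k+\sum_{j\ge0}A_{k+j}C_j,& B_k&=\delta_{k,p}\,y+\sum_{j\ge0}B_{k+j}D_j&&(1\le k\le p),\\
D_k&=C_k+\sum_{j\ge1}B_jD_{k+j},& C_k&=\delta_{k,q}\,x+\sum_{j\ge1}A_jC_{k+j}&&(0\le k\le q)
\end{aligned}
\end{equation}
has a unique solution in power series without constant term. In the sums, unknowns whose index is out of range are zero.

\begin{Proposition}\label{prop:system}
With the convention $I(0,1)=1$, we have
\[
\sum_{bp-aq=1}b\,I(a,b)\,x^ay^b=B_1,\qquad\sum_{bp-aq=1}I(a,b)\,x^ay^b=(p+q)B_1-qA_1,
\]
where the sums are over nonnegative integers $a$ and $b$.
\end{Proposition}

\begin{proof}
Call $iq-jp$ the \emph{level} of $x^iy^j$. By induction on the degree, $A_k$ and $B_k$ are homogeneous of level $-k$, and $C_k$ and $D_k$ are homogeneous of level $k$. Let $A=\sum_kA_k$, and define $B$, $C$, $D$ similarly. Adding the equations gives
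\[
(1-A)(1-C)=1-B-x,\qquad(1-B)(1-D)=1-C-y .
\]
With $\tilde P:=-\log(1-B)$ and $\tilde Q:=-\log(1-C)$, these identities become
\[
\log U(x\ee^{\tilde P})=\tilde Q+\log\frac{1-B}{1-A},\qquad
\log V(y\ee^{\tilde Q})=\tilde P+\log\frac{1-C}{1-D}.
\]
So $\tilde P$ and $\tilde Q$ solve \eqref{eq:PQ} if ``positive'' is taken to mean ``of nonnegative level''.

Let $a,b\ge1$ satisfy $bp-aq=1$. We have $p(ib-ja)=a(iq-jp)+i$. So a nonconstant monomial $x^iy^j$ with $i\le a$ has nonnegative level if and only if $ib>ja$. It follows that, modulo $x^{a+1}$, we have $P=\tilde P$ and $\bar Q=\log\frac{1-B}{1-A}$.

The monomial $x^ay^b$ has level $-1$, and the parts of level $-1$ of these two series are $B_1$ and $A_1-B_1$. By \eqref{eq:coprime},
\[
b\,I(a,b)=[x^ay^b]B_1,\qquad a\,I(a,b)=[x^ay^b](A_1-B_1).
\]
This also holds for $(a,b)=(0,1)$, which occurs only when $p=1$. The second formula follows from $I(a,b)=(bp-aq)I(a,b)$.
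\end{proof}

As an example, take $p=1$ and $q=m$, and set $\theta:=C_0$. The system gives $C_k=xA_1^{m-k}$ and $B_1=(1-\theta)A_1$, and then $D_0=\sum_jB_1^jC_j=1-(1-\theta)^{m+1}$. Hence
\[
B_1=\frac{y}{(1-\theta)^{m+1}},\qquad\theta=\frac{xy^m}{(1-\theta)^{m(m+2)}},
\]
and Lagrange inversion yields \eqref{eq:mtam}. For $(p,q)=(2,3)$, we find $B_1=2xy^2+115x^3y^5+13784x^5y^8+\cdots$. This gives $I(1,2)=1$, $I(3,5)=23$ and $I(5,8)=1723$.

For the asymptotics, we use the Drmota--Lalley--Woods theorem, see \cite[Theorem VII.6]{FS} and \cite[Theorem 2.33]{Drm}. Let $\mathbf Y=\mathbf Y_0+s\Phi(\mathbf Y)$ be a nonlinear polynomial system with nonnegative coefficients. Assume that its dependency graph is strongly connected and that the components of its power series solution are nonzero. The theorem states that these components have the same radius of convergence $\sigma\in(0,\infty)$, and that they converge at $\sigma$. The Jacobian matrix of $s\Phi$ has spectral radius $1$ there. Near $\sigma$, each component has the form $g(s)-h(s)\sqrt{1-s/\sigma}$, with $g$ and $h$ analytic and $h(\sigma)>0$.

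\begin{proof}[Proof of Theorem~\ref{thm:asym}]
Set $x=y=s$. The series $C_q=D_q=s$ are known, and we remove them from the unknowns. In the equations for $A_k$ and $D_k$, replace the linear terms $B_k$ and $C_k$ by their own right-hand sides. After dividing every unknown by $s$, we obtain a nonlinear system of the form $\mathbf Y=\mathbf Y_0+s\Phi(\mathbf Y)$. Its solution is algebraic, so the algebraicity statement follows from Proposition~\ref{prop:system}.

The dependency graph contains the following arrows, whenever both ends are unknowns:
\[
A_k\to A_{k+1},\,B_k,\,C_0;\qquad B_k\to D_0;\qquad C_k\to A_1,\,C_{k+1};\qquad D_k\to A_1,\,D_{k+1}.
\]
So it is strongly connected.

To find the supports of the unknowns, go back to two variables. Start from the monomial $x$, and repeatedly multiply by $y$ when the level is nonnegative and by $x$ otherwise. The monomial $x$ occurs in $C$ and $D$, and $y$ occurs in $A$ and $B$. So, by induction, each monomial of the sequence occurs in both $C$ and $D$ or in both $A$ and $B$, according to its level. After the first step, the levels run cyclically through $\{-p,\dots,q-1\}$ with period $p+q$. Hence each unknown has the form $s^r\sum_nc_ns^{n(p+q)}$, with $c_n>0$ for all large $n$. In particular, the theorem quoted above applies.

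Let $|s|=\sigma$ with $s^{p+q}\ne\sigma^{p+q}$. Every unknown $Y$ then satisfies $|Y(s)|<Y(\sigma)$. So the entries of the Jacobian matrix at $s$ are bounded in modulus by those at $\sigma$, and at least one bound is strict. Since the matrix at $\sigma$ is irreducible, the spectral radius at $s$ is less than $1$. By the implicit function theorem, $s$ is not a singularity.

Thus $\sum_nb_nI(a_n,b_n)t^n$, with $t=s^{p+q}$, has a unique dominant singularity, of square-root type, at $1/\gamma:=\sigma^{p+q}$. Singularity analysis \cite[Chapter VI]{FS} gives $b_nI(a_n,b_n)\sim\kappa'\gamma^nn^{-3/2}$ with $\kappa'>0$. As $b_n\sim nq$, this is the first estimate.

Finally, if $bp-aq=1$ and $0\le i<a$, then $ib/a=iq/p+i/(ap)$, so $\lfloor ib/a\rfloor=\lfloor iq/p\rfloor$. Without their final east steps, the paths $\nu(a_n,b_n)$ and $\nu(np,nq)$ are therefore all prefixes of the infinite word $\nu(p,q)\nu(p,q)\cdots$. We have $1\le a_0\le p$, and so $a_{n-1}\le np<a_n$. The last remark of Section~\ref{sec:grad} now gives
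\[
I(a_{n-1},b_{n-1})\le I(np,nq)\le I(a_n,b_n),
\]
which proves the second estimate.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACMR} A. Astruc, F. Chapoton, K. Martinez and M. Reineke, Motives of central slope Kronecker moduli, arXiv:2410.07913.

\bibitem{Ber} F. Bergeron, Symmetric functions and rectangular Catalan combinatorics, arXiv:2112.09799.

\bibitem{BPR} F. Bergeron and L.-F. Pr\'eville-Ratelle, Higher trivariate diagonal harmonics via generalized Tamari posets, \emph{J. Comb.} 3 (2012), 317--341.

\bibitem{BCP} M. Bousquet-M\'elou, G. Chapuy and L.-F. Pr\'eville-Ratelle, The representation of the symmetric group on $m$-Tamari intervals, \emph{Adv. Math.} 247 (2013), 309--342.

\bibitem{BFP} M. Bousquet-M\'elou, \'E. Fusy and L.-F. Pr\'eville-Ratelle, The number of intervals in the $m$-Tamari lattices, \emph{Electron. J. Combin.} 18(2) (2011), Paper 31.

\bibitem{BLM1} A. Burcroff, K. Lee and L. Mou, Positivity of generalized cluster scattering diagrams, arXiv:2503.03719.

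\bibitem{BLM2} A. Burcroff, K. Lee and L. Mou, Bijecting $m$-Tamari intervals, trees, and tight gradings, arXiv:2611.10154.

\bibitem{Cha} F. Chapoton, Sur le nombre d'intervalles dans les treillis de Tamari, \emph{S\'em. Lothar. Combin.} 55 (2006), Art. B55f.

\bibitem{CP} G. Ch\^atel and V. Pons, Counting smaller elements in the Tamari and $m$-Tamari lattices, \emph{J. Combin. Theory Ser. A} 134 (2015), 58--97.

\bibitem{Stable} H. Chau, S. Daugherty, S. Grate, M. Haiman, J. C. Mart\'inez Mori and A. Pun, The stable Tamari lattice, arXiv:2610.39257.

\bibitem{Drm} M. Drmota, \emph{Random Trees}, Springer, 2009.

\bibitem{FP} W. Fang and L.-F. Pr\'eville-Ratelle, The enumeration of generalized Tamari intervals, \emph{European J. Combin.} 61 (2017), 69--84.

\bibitem{FS} P. Flajolet and R. Sedgewick, \emph{Analytic Combinatorics}, Cambridge University Press, 2009.

\bibitem{LLZ} K. Lee, L. Li and A. Zelevinsky, Greedy elements in rank 2 cluster algebras, \emph{Selecta Math.} 20 (2014), 57--82.

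\bibitem{Pons} V. Pons, The rise-contact involution on Tamari intervals, \emph{Electron. J. Combin.} 26(2) (2019), Paper 2.32.

\bibitem{PV} L.-F. Pr\'eville-Ratelle and X. Viennot, The enumeration of generalized Tamari intervals, \emph{Trans. Amer. Math. Soc.} 369 (2017), 5219--5239.

\bibitem{RSW} M. Reineke, J. Stoppa and T. Weist, MPS degeneration formula for quiver moduli and refined GW/Kronecker correspondence, \emph{Geom. Topol.} 16 (2012), 2097--2134.

\bibitem{Rup} D. Rupel, Greedy bases in rank 2 generalized cluster algebras, arXiv:1309.2567.

\bibitem{Wei} T. Weist, On the Euler characteristic of Kronecker moduli spaces, arXiv:1203.2740.

\end{thebibliography}

\end{document}
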